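# The equational theory of Kleene lattices is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kleene lattice is a Kleene algebra whose order has binary meets. We prove that the equational theory of Kleene lattices is $\Sigma^0_1$-complete and that the theory of $*$-continuous Kleene lattices is $\Pi^0_1$-complete. This settles a problem recorded as open by Kuznetsov, who considered decidability plausible. The lower bounds hold for inequations in one variable that use only product, meet and star, with or without commutativity. Undecidability needs no induction axiom. The proof uses effective inseparability, as Das, De and Kuznetsov did for semirings with fixed points, together with a simulation of counter machines by acyclic hypotheses.

## 1. Introduction

### Definitions

An idempotent semiring is ordered by $u\le v \iff u+v=v$.

- A *pre-Kleene algebra* [2] is an idempotent semiring with an operation $^*$ satisfying $u^*=1+uu^*$. Star is not assumed monotone.
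- A *Kleene algebra* also satisfies $u^*=1+u^*u$ and the induction laws $uv\le v\Rightarrow u^*v\le v$ and $vu\le v\Rightarrow vu^*\le v$.
- A Kleene algebra is *$*$-continuous* if $uv^*w=\sup_m uv^mw$ for all $u,v,w$.
- A *(pre-)Kleene lattice* is a (pre-)Kleene algebra with an operation $\wedge$ giving binary infima. The lattice need not be distributive.

Every finite idempotent semiring is a Kleene lattice in exactly one way. Its star is $u^*=\sum_m u^m$, so it is $*$-continuous. We regard inequations as equations.

### Previous results

The equational theory of Kleene algebras is decidable and coincides with that of the $*$-continuous ones (Kozen [8]).

With meet, decidability is known for several *distributive* classes. These include algebras of languages and of relations (Andréka, Mikulás and Németi [1]; Brunet and Pous [3]; Nakamura [16]). They also include identity-free distributive Kleene lattices (Doumane and Pous [7]).

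The known undecidability results use additional expressive power.

- **Residuals.** The theory of residuated Kleene lattices, or action lattices, is $\Sigma^0_1$-complete (Kuznetsov [9]). Its $*$-continuous version is $\Pi^0_1$-complete (Buszkowski [4], Palka [17]), even without the lattice operations [10]. Kuznetsov [11] proved the commutative analogues for the full language, using the residual and both lattice operations.
- **Hypotheses.** Kleene algebra becomes undecidable under various restricted forms of hypotheses [6], including commutativity conditions [2, 12, 19].
- **General fixed points.** Das, De and Kuznetsov [5] proved undecidability for a wide range of theories of semirings with a fixed-point operator.

Kleene lattices themselves were left open. Kuznetsov [9, §1.1] writes that their "complexity is, to the best of the author's knowledge, an open problem". He adds that the distributive results make it "plausible that the logic of Kleene lattices is also decidable". I know of no later resolution, in either the general or the $*$-continuous case.

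### New results

Fix a standard numbering $(\varphi_n)$ of the partial computable functions, and put
$$\mathsf{Acc}=\{n:\varphi_n(n)=0\},\qquad \mathsf{Rej}=\{n:\varphi_n(n)=1\}.$$

**Theorem A.** *There are terms $\alpha,\beta,\gamma,\delta$ in one variable, built only from $\cdot$, $\wedge$ and $^*$, such that the inequations*
$$I_n:\qquad \alpha\,\beta^n\,\gamma^*\le\delta$$
*have the following properties.*

- *(a) If $n\in\mathsf{Acc}$, then $I_n$ holds in every pre-Kleene lattice.*
- *(b) If $n\notin\mathsf{Rej}$, then $I_n$ holds in every $*$-continuous Kleene lattice.*
- *(c) If $n\in\mathsf{Rej}$, then $I_n$ fails in some finite commutative Kleene lattice.*

**Corollary B.**

1. *Every class of pre-Kleene lattices that contains all finite commutative Kleene lattices has an undecidable equational theory. If that theory is recursively enumerable (r.e.), it is $\Sigma^0_1$-complete. In particular, the theories of Kleene lattices and of commutative Kleene lattices are $\Sigma^0_1$-complete.*
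2. *The equational theories of $*$-continuous Kleene lattices and of finite Kleene lattices are $\Pi^0_1$-complete, with or without commutativity. Hence they have no r.e. axiomatisation.*
3. *Some equation holds in all $*$-continuous Kleene lattices but fails in a commutative Kleene lattice. Hence the theory of Kleene lattices lacks the finite model property.*

The construction gives two further results. The first shows that distributivity is necessary for the decidability obtained in [7].

**Theorem C.** *The equational theory of identity-free Kleene lattices, without lattice distributivity, is $\Sigma^0_1$-complete.*

The second removes both lattice operations from the lower bounds of [11].

**Theorem D.** *The set of inequations in the signature $\{\cdot,\multimap,{}^*\}$ valid in all commutative action lattices is $\Sigma^0_1$-complete. For $*$-continuous commutative action lattices it is $\Pi^0_1$-complete.*

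### Method and credit

The overall strategy is that of [5], which originates in [9]. One does not try to characterise the provable inequations. One shows that one outcome of a computation gives a proof by finitely many unfoldings of a fixed point, while another gives a countermodel. Effective inseparability then covers every theory in between.

The argument in [5] encodes context-free grammars and uses the language model for refutation. That is unavailable here, because regular languages are closed under intersection. We use two other ingredients.

1. Meets eliminate any *acyclic* set of hypotheses of the form "variable $\le$ term".
2. Acyclic hypotheses suffice to simulate a counter machine. A star supplies fuel, and every rewriting step opens a side branch in which a regular expression checks that step.

Checking a step on a side branch goes back to the zero tests of Lincoln, Mitchell, Scedrov and Shankar [13]. Related mechanisms occur in [6, 11] and in context-free games [15]. Our countermodel is a syntactic semiring in the style of Polák [18].

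## 2. Three lemmas

The first lemma is the classical consequence of effective inseparability used in [5, 9]. We include a direct proof.

**Lemma 1.** *Every r.e. set $W$ with $\mathsf{Acc}\subseteq W$ and $W\cap\mathsf{Rej}=\varnothing$ is $\Sigma^0_1$-complete. In particular, no such set is decidable. The set $\mathsf{Rej}$ is also $\Sigma^0_1$-complete.*

*Proof.* Let $U$ be r.e. The recursion theorem with parameters gives a total computable $p$ such that program $p(m)$ behaves as follows on every input. It enumerates $U$ and $W$ alternately. It outputs $0$ if it first finds $m\in U$, and $1$ if it first finds $p(m)\in W$.

Output $1$ would put $p(m)$ in $W\cap\mathsf{Rej}$, so it never occurs. If $m\in U$, the output is therefore $0$, and $p(m)\in\mathsf{Acc}\subseteq W$. If $p(m)\in W$, the program halts, necessarily with output $0$, so $m\in U$. Thus $p$ reduces $U$ to $W$.

Exchanging $0$ and $1$ proves the claim about $\mathsf{Rej}$. ∎

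A *regular expression* is a term without $\wedge$. We write $L(r)$ for its language over the alphabet of variables.

**Lemma 2.** *The following hold in every pre-Kleene algebra.*

1. *$u^*=\sum_{m<N}u^m+u^Nu^*$ for every $N$.*
2. *$w\le r$ whenever $r$ is a regular expression and $w\in L(r)$.*

*Proof.* For (1), unfold $N$ times. In particular $u^m\le u^*$ for every $m$. Then (2) follows by induction on $r$, since sum and product are monotone. ∎

Let $H$ be a finite set of hypotheses $\ell\le r$, each with a variable $\ell$ on the left. Call $H$ *acyclic* if the variables have ranks in $\mathbb N$ such that, in each hypothesis, every variable of $r$ has smaller rank than $\ell$. Hypotheses constrain a particular valuation; they are not universally quantified.

For acyclic $H$, define a substitution by recursion on rank:
$$\sigma_H(\ell)=\ell\wedge\bigwedge_{(\ell\le r)\in H}\sigma_H(r).$$
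If $\ell$ is the left side of no hypothesis, this means $\sigma_H(\ell)=\ell$.

**Lemma 3.** *Let $v$ be a valuation in a pre-Kleene lattice.*

1. *The valuation $v\circ\sigma_H$ satisfies $H$.*
2. *If $v$ satisfies $H$, then $v\circ\sigma_H=v$.*

*Consequently, $\sigma_H(s)\le\sigma_H(s')$ is valid in a given algebra if and only if every valuation in that algebra satisfying $H$ satisfies $s\le s'$.*

*Proof.* Part (1) holds because $\sigma_H(r)$ is a conjunct of $\sigma_H(\ell)$. For (2), induction on rank gives
$$v(\sigma_H(\ell))=v(\ell)\wedge\bigwedge_{(\ell\le r)\in H}v(r)=v(\ell).$$
The final assertion follows from (1) and (2). ∎

## 3. Counter machines from acyclic hypotheses

### 3.1 The machine

A counter machine has finite sets $C$ of counters, $Q$ of states and $T$ of transitions. A transition $t$ has a source $\mathrm{src}(t)$ and a target $\mathrm{tgt}(t)$.

There is an initial state $q_0$, an accepting state $q_+$ and a rejecting state $q_-$. No transition leaves $q_+$ or $q_-$. Every other state is the source of either

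- exactly one transition, which increments a counter; or
- exactly two transitions, one decrementing a counter $c$ and one testing the same $c$ for zero.

Increments are always enabled, decrements of $c$ when $c>0$, and zero tests of $c$ when $c=0$. So exactly one transition is enabled in every configuration whose state is not $q_+$ or $q_-$.

On input $n$, the machine starts in $q_0$ with $n$ in a distinguished counter $a$ and zero in the others. By the universality of counter machines [14], we can fix one that accepts the inputs in $\mathsf{Acc}$, rejects those in $\mathsf{Rej}$, and runs forever on all others.

### 3.2 The hypotheses

We use counters, states and transitions as variables. Add a *fuel* letter $e$, a *debris* letter $d$, and three *check* letters $z_1,z_2,z_3$. Put
$$P=C\cup\{e,d\},\qquad \Sigma=P\cup Q\cup T.$$

For $t\in T$, define:

- $\mathrm{in}(t)=c$ if $t$ decrements $c$, and $\mathrm{in}(t)=e$ otherwise;
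- $\mathrm{out}(t)=c$ if $t$ increments $c$, and $\mathrm{out}(t)$ is the empty word otherwise;
- $P_t=P\setminus\{c\}$ if $t$ tests $c$ for zero, and $P_t=P$ otherwise.

Consider rewriting rules of three types:
$$\begin{array}{lll}
\text{type 1:}& \mathrm{in}(t)\to t & (t\in T),\\
\text{type 2:}& q\to d & (q\in Q),\\
\text{type 3:}& t\to \mathrm{tgt}(t)\,\mathrm{out}(t) & (t\in T).
\end{array}$$
Let
$$H=\{\,\ell\le w+wz_i \;:\; \ell\to w\text{ is a rule of type }i\,\}.$$

The set $H$ is acyclic, with the following ranks.

| Rank | Letters |
|---|---|
| 5 | $e$ |
| 4 | increment and zero-test transitions |
| 3 | counters |
| 2 | decrement transitions |
| 1 | states |
| 0 | $d,z_1,z_2,z_3$ |

Loops in the machine cause no cycle here. A new state letter is made from fuel or from a counter letter, and the old state letter is discarded.

### 3.3 The regular checks

For $\Gamma\subseteq P$ and distinct letters $\ell_1,\dots,\ell_j\notin P$, let $[\ell_1,\dots,\ell_j]_\Gamma$ be the set of words that contain each $\ell_i$ exactly once and otherwise contain only letters of $\Gamma$. Define
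$$S_1=\bigcup_{t\in T}[\mathrm{src}(t),t]_{P_t},\qquad
S_2=\bigcup_{t\in T}[t]_P,\qquad
S_3=\bigcup_{q\in Q}[q]_P.$$

A word in $[q]_P$ *codes* the configuration with state $q$ in which each counter $c$ holds the number of occurrences of the letter $c$. Its *fuel* is the number of occurrences of $e$.

Let $\widehat S_i$ consist of the words obtained by inserting one $z_i$, at any position, into a word of $S_i$. Put
$$F=\widehat S_1\cup\widehat S_2\cup\widehat S_3\cup[q_+]_P,
\qquad O=\bigcup_{q\in Q}[q]_{P\setminus\{e\}}.$$
Thus $F$ describes a passed check or acceptance, and $O$ describes running out of fuel.

Both languages are closed under permuting letters, and $F\{e\}^*=F$. Each is a finite union of languages of the form
$$\Gamma^*\ell_1\Gamma^*\cdots\ell_j\Gamma^*,\qquad
\varnothing\ne\Gamma\subseteq P,\quad 1\le j\le3. \tag{1}$$

Choose any regular expressions $f,h$ with $L(f)=F$ and $L(h)=O$. Set
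$$s_n=q_0a^ne^*,\qquad \rho=fe^*+h.$$
Then $L(\rho)=F\cup O$.

Say that a set of hypotheses *entails* an inequation if every valuation satisfying the hypotheses, in every pre-Kleene algebra, satisfies the inequation.

**Proposition 4.**

- *(a) If $n\in\mathsf{Acc}$, then $H$ entails $s_n\le\rho$.*
- *(b) If $n\notin\mathsf{Rej}$, then $H$ entails $q_0a^ne^m\le\rho$ for every $m$.*
- *(c) If $n\in\mathsf{Rej}$, then some valuation in a finite commutative Kleene lattice satisfies $H$ and $z_i^2=z_i$ for $i=1,2,3$, but not $s_n\le\rho$.*

### 3.4 Proof of Proposition 4(a) and (b)

Fix a valuation satisfying $H$ in a pre-Kleene algebra.

**Step claim.** *Suppose that $u$ has positive fuel and codes a configuration with enabled transition $t$. Then $u\le u'+f$ for some word $u'$ coding the next configuration. The fuel is unchanged if $t$ is a decrement, and drops by one otherwise.*

The word $u$ contains $\mathrm{in}(t)$. Apply successively the rules
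$$\mathrm{in}(t)\to t,\qquad \mathrm{src}(t)\to d,\qquad t\to\mathrm{tgt}(t)\,\mathrm{out}(t),$$
each to one occurrence. Starting from $u_0=u$, this gives words $u_1,u_2,u_3$.

Since $t$ is enabled, $u_1\in S_1$. Also $u_2\in S_2$, and $u_3\in S_3$ codes the next configuration with the stated fuel. Multiplying the relevant hypothesis by its left and right contexts gives
$$u_{i-1}\le u_i+\widehat u_i\quad\text{for some }\widehat u_i\in\widehat S_i.$$
By Lemma 2, $\widehat u_i\le f$. Hence $u\le u_3+f$, which proves the claim.

*Proof of (b).* Start from $q_0a^ne^m$ and apply the claim as long as possible. The process stops, since at most $m$ steps are not decrements, and there cannot be infinitely many consecutive decrements. We obtain $q_0a^ne^m\le u+f$, where $u$ has no fuel or codes a halted configuration.

Since $n\notin\mathsf{Rej}$, the word $u$ lies in $O\cup[q_+]_P$. By Lemma 2,
$$q_0a^ne^m\le f+h\le\rho.$$

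*Proof of (a).* Suppose that the machine accepts $n$ in $N$ steps. Fuel $N$ suffices to apply the claim $N$ times. The resulting word lies in $[q_+]_P\subseteq F$, so $q_0a^ne^N\le f$. By Lemma 2 and part (b),
$$s_n=\sum_{m<N}q_0a^ne^m+q_0a^ne^Ne^*\le\rho+fe^*=\rho.\qquad∎$$

### 3.5 Proof of Proposition 4(c)

Suppose that the machine rejects $n$ in $N$ steps.

Let $M$ be the commutative monoid generated by $\Sigma\cup\{z_1,z_2,z_3\}$ subject only to $z_i^2=z_i$. Each element of $M$ is uniquely a product of a *monomial*, meaning a commutative word over $\Sigma$, and a set of check letters. In this subsection we identify words and languages with their images in $M$. In particular,
$$F=z_1S_1\cup z_2S_2\cup z_3S_3\cup[q_+]_P.$$

**Legal steps.** For monomials $u,u'$, write $u\to_i u'$ if $u'$ results from one application of a rule of type $i$ to $u$. Call the step *legal* if $u'\in S_i$.

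Let $R$ be the set of monomials reachable by zero or more legal steps from
$$u_{\mathrm{init}}=q_0a^ne^{N+1}.$$
Then $R\subseteq S_1\cup S_2\cup S_3$.

The *profile* of a monomial is the pair (number of state letters, number of transition letters).

| $i$ | Profile of members of $S_i$ | Change under a step of type $i$ |
|---|---|---|
| 1 | $(1,1)$ | $(0,+1)$ |
| 2 | $(0,1)$ | $(-1,0)$ |
| 3 | $(1,0)$ | $(+1,-1)$ |

If $k$ consecutive steps of type $i$ end in $S_i$, the starting profile is $(1,1-k)$, $(k,1)$ or $(1-k,k)$, for $i=1,2,3$ respectively. This has two consequences.

**(P1)** Legal steps from $R$ follow the cycle $S_3\to_1S_1\to_2S_2\to_3S_3$.

**(P2)** No sequence of $k\ge2$ steps, all of type $i$, leads from $R$ into $S_i$.

Consider three legal steps starting at a code of a configuration. The first replaces $\mathrm{in}(t)$ by some $t$. Legality forces $\mathrm{src}(t)$ to be the current state. If $t$ is a zero test, legality also forces the tested counter to be zero. If $t$ is a decrement, the step consumed a letter of that counter, so the counter was positive. Thus $t$ is the enabled transition.

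The next two steps are forced. They produce a code of the next configuration, with at most one less unit of fuel.

By (P1) and induction, every member of $R\cap S_3$ codes a configuration of the rejecting run and has fuel at least $(N+1)-N=1$. That run never visits $q_+$. Therefore:

**(P3)** $R\cap(F\cup O)=\varnothing$.

**A finite set of witnesses.** Let $D\subseteq M$ consist of $R$ and all elements
$$u_kz_{i_1}\cdots z_{i_k}\qquad(k\ge1) \tag{2}$$
for which there is a sequence $u_0\to_{i_1}u_1\to_{i_2}\cdots\to_{i_k}u_k$ with $u_0\in R$ whose *first* step is illegal. The later steps are unrestricted.

**(D1)** *$D$ is finite.*

Give each letter of rank $j$ the weight $3^j$, and add weights over a monomial. Every rule replaces a letter by at most two letters of smaller rank, so it decreases weight. Only finitely many monomials have weight at most that of $u_{\mathrm{init}}$, and there are eight sets of check letters.

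**(D2)** *$D\cap(F\cup O)=\varnothing$.*

For members of $R$ this is (P3). An element (2) can lie in $F\cup O$ only if all the $i_j$ equal one index $i$ and $u_k\in S_i$. If $k=1$, this contradicts the illegality of the first step. If $k\ge2$, it contradicts (P2).

**(D3)** *If $\ell\to w$ is a rule of type $i$, $\xi\in M$ and $\xi\ell\in D$, then $\xi w\in D$ or $\xi wz_i\in D$.*

Suppose first that $\xi\ell\in R$. If the step $\xi\ell\to_i\xi w$ is legal, then $\xi w\in R$. Otherwise $\xi wz_i$ has the form (2). If instead $\xi\ell$ has the form (2), extend its sequence by this rule to get $\xi wz_i\in D$.

**The algebra.** The power set of $M$ is a commutative idempotent semiring under union and elementwise product. For $X\subseteq M$, put
$$X^D=\{\xi\in M:\xi X\cap D\ne\varnothing\}.$$
Then
$$\Big(\bigcup_jX_j\Big)^D=\bigcup_jX_j^D,\qquad
(XY)^D=\{\xi:\xi\eta\in X^D\text{ for some }\eta\in Y\}.$$
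So identifying $X$ with $X'$ when $X^D=X'^D$ is a semiring congruence. Let $A$ be the quotient. Its order is $[X]\le[X']\iff X^D\subseteq X'^D$.

Each $X^D$ is a set of divisors of elements of $D$. By (D1) there are finitely many such divisors, so $A$ is finite. It is therefore a commutative Kleene lattice. Its meet need not be induced by intersection of subsets of $M$.

The quotient map sends arbitrary unions to suprema, so it preserves star. Under the valuation $\ell\mapsto[\{\ell\}]$, every regular expression $r$ therefore has value $[L(r)]$.

This valuation satisfies $z_i^2=z_i$. It satisfies $H$, because (D3) says that $\{\ell\}^D\subseteq\{w,wz_i\}^D$.

Finally, $1\in L(s_n)^D$ because $u_{\mathrm{init}}\in D$, whereas $1\notin L(\rho)^D$ by (D2). Hence $s_n\not\le\rho$. ∎

**Remark.** Lemmas 1 and 3 and Proposition 4 already prove that the theory of Kleene lattices is undecidable, using the inequations $\sigma_H(s_n)\le\sigma_H(\rho)$.

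In Kleene lattices star is monotone, so $\sigma_H(\rho)\le\rho$. One may therefore use $\sigma_H(s_n)\le\rho$ instead, with the same countermodel. Its left side has exactly one star, and its right side is a fixed ordinary regular expression.

## 4. Removing joins and reducing to one variable

### 4.1 Hypotheses without joins

Let
$$H'=\{\,\ell\le wz_i^*\;:\;\ell\to w\text{ is a rule of type }i\,\}.$$
This set is acyclic, with the same ranks as before.

**Proposition 5.** *There are terms $g_1,\dots,g_p$, built from variables by product and star only, such that $g=g_1+\dots+g_p$ has the following properties.*

- *(a) If $n\in\mathsf{Acc}$, then $H'$ entails $s_n\le g$.*
- *(b) If $n\notin\mathsf{Rej}$, then $H'$ entails $q_0a^ne^m\le g$ for every $m$.*
- *(c) If $n\in\mathsf{Rej}$, then some valuation in a finite commutative Kleene lattice satisfies $H'$ but not $s_n\le g$.*

*Proof.* For $\Gamma=\{b_1,\dots,b_j\}$, the expression $(b_1^*\cdots b_j^*)^*$ has language $\Gamma^*$. By (1), we can therefore choose $f$ and $h$ to be sums of terms built by product and star. After distributing $e^*$, the expression $\rho$ is also such a sum. Obtain $g$ from this sum by substituting $z_iz_i^*$ for each $z_i$.

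Suppose that $v$ satisfies $H'$. Let $v'$ agree with $v$ except that $v'(z_i)=v(z_iz_i^*)$. Since $wz_i^*=w+wz_iz_i^*$, the valuation $v'$ satisfies $H$. Also $v'(\rho)=v(g)$. So (a) and (b) follow from Proposition 4.

In the model of Proposition 4(c), $z_i^*=1+z_i$ and $z_iz_i^*=z_i$. Thus $H'$ holds there, and $g$ has the same value as $\rho$. This proves (c). ∎

### 4.2 Adjoining roots

Let $A$ be a finite commutative Kleene lattice, $c\in A$ and $m\ge2$. Define
$$A[Y]/(Y^m=c)$$
to be the set of formal sums $\sum_{j<m}u_jY^j$ with $u_j\in A$. Add them coefficientwise. Multiply them as polynomials, replacing $Y^m$ by $c$.

Multiplication is associative, since both bracketings of $Y^iY^jY^k$ give
$$c^{\lfloor(i+j+k)/m\rfloor}\,Y^{(i+j+k)\bmod m}.$$
We obtain a finite commutative idempotent semiring, hence a Kleene lattice. Its order and meets are coefficientwise. The constants form a subalgebra isomorphic to $A$; they are closed under star because star is the sum of all powers.

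**Lemma 6.** *Suppose that an inequation in variables $x_1,\dots,x_k$, with $k\ge1$, fails in a finite commutative Kleene lattice. Then so does its instance under the substitution*
$$\theta(x_j)=x^{k+1}\wedge x^{k+1+j}\qquad(1\le j\le k).$$

*Proof.* Suppose it fails in $A$ at $x_j=c_j$. Let $c_0$ be the top element of $A$. Put $m_j=k+1+j$ for $0\le j\le k$, so that
$$m_0<m_1<\dots<m_k<2m_0.$$

Successively adjoin $Y_0,\dots,Y_k$ with $Y_j^{m_j}=c_j$, obtaining a finite commutative Kleene lattice $B\supseteq A$. Call a monomial in the $Y_j$ *reduced* if each $Y_j$ has exponent below $m_j$. Every element of $B$ is uniquely an $A$-linear combination of reduced monomials, and meets are coefficientwise.

Set $x=Y_0+\dots+Y_k$. By commutativity and idempotence of addition, $x^m$ is the sum of all monomials of degree $m$, before reduction.

In degree $m_0$, every monomial is reduced except $Y_0^{m_0}=c_0$. So $x^{m_0}$ has constant coefficient $c_0$, and all its other terms have degree $m_0$.

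Now let $j\ge1$. A monomial of degree $m_j$ is either reduced, or divisible by some $Y_i^{m_i}$. In the second case it equals $c_i$ times a monomial of degree $m_j-m_i<m_0$, which is reduced. That degree is zero only for the monomial $Y_j^{m_j}$. So $x^{m_j}$ has constant coefficient $c_j$ and no term of degree $m_0$.

It follows that $x^{m_0}\wedge x^{m_j}=c_0\wedge c_j=c_j$. Since $A$ is a subalgebra of $B$, the substituted inequation fails in $B$. ∎

### 4.3 Proof of Theorem A

Take a fresh variable $y$ and put
$$G=(yg_1)^*\cdots(yg_p)^*.$$
In every pre-Kleene algebra, $1\le u^*$ and $u\le u^*$. Hence $yg_j\le G$ for each $j$, and so $yg\le G$.

Let $\sigma=\sigma_{H'}$, with $\sigma(y)=y$, and consider
$$\sigma(yq_0a^ne^*)\le\sigma(G). \tag{3}$$
This inequation uses only product, meet and star.

If $n\in\mathsf{Acc}$, then $H'$ entails $ys_n\le yg\le G$ by Proposition 5(a). By Lemma 3, (3) holds in every pre-Kleene lattice.

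If $n\notin\mathsf{Rej}$, then $H'$ entails $yq_0a^ne^m\le G$ for every $m$ by Proposition 5(b). In a $*$-continuous algebra we may take the supremum over $m$. By Lemma 3, (3) holds in every $*$-continuous Kleene lattice.

If $n\in\mathsf{Rej}$, take the algebra $A$ and the valuation from Proposition 5(c). Pass to $A[Y]/(Y^2=0)$ and interpret $y$ as $Y$. The hypotheses $H'$ still hold, and
$$G=\prod_j(1+g_jY)=1+gY.$$
Comparing coefficients of $Y$ gives $ys_n\not\le G$. By Lemma 3, (3) fails in this finite commutative algebra.

Finally, apply to (3) the substitution $\theta$ of Lemma 6, for the fixed finite set of variables $\Sigma\cup\{z_1,z_2,z_3,y\}$. Substitution preserves validity, and Lemma 6 supplies a finite commutative countermodel when $n\in\mathsf{Rej}$. So the terms
$$\alpha=\theta\sigma(yq_0),\qquad \beta=\theta\sigma(a),\qquad
\gamma=\theta\sigma(e),\qquad \delta=\theta\sigma(G)$$
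have the required properties. ∎

### 4.4 Proof of Corollary B

**(1)** Let $W$ be the set of $n$ for which $I_n$ holds throughout the class. By Theorem A, $W$ contains $\mathsf{Acc}$ and is disjoint from $\mathsf{Rej}$. If the theory is decidable or r.e., so is $W$. Now apply Lemma 1 and the reduction $n\mapsto I_n$.

Kleene lattices and commutative Kleene lattices have finite first-order axiomatisations, so their equational theories are r.e.

**(2)** In each of the four classes, $I_n$ is valid exactly when $n\notin\mathsf{Rej}$. This gives $\Pi^0_1$-hardness. For the finite classes, membership in $\Pi^0_1$ follows by enumerating finite algebras.

For the $*$-continuous classes we use known upper bounds. Palka [17] proves that the sequent calculus $\mathbf{ACT}_\omega$ is sound and complete for $*$-continuous action lattices, admits cut elimination, and has a $\Pi^0_1$ derivability problem. Kuznetsov [11, §2] proves the same for its commutative version.

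A residual-free inequation valid in all $*$-continuous Kleene lattices holds in all $*$-continuous action lattices, so it is derivable. Conversely, a cut-free derivation of a residual-free inequation contains no residuals, and all its rules are sound in $*$-continuous Kleene lattices. So validity is in $\Pi^0_1$. The commutative case is identical.

**(3)** The set of $n$ for which $I_n$ holds in all commutative Kleene lattices is an r.e. subset of $\mathbb N\setminus\mathsf{Rej}$. The latter set is not r.e., so the inclusion is proper. For $n$ in the difference, $I_n$ fails in a commutative Kleene lattice. By Theorem A(b), it holds in all $*$-continuous Kleene lattices, including all finite ones. ∎

## 5. Identity-free Kleene lattices

An *identity-free Kleene lattice* is an algebra $(S,+,\wedge,\cdot,{}^+,0)$ of the following kind. It is a lattice with least element $0$. Its product is associative, distributes over $+$ on both sides, and is annihilated by $0$. Iteration satisfies
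$$u^+=u+uu^+=u+u^+u,\qquad
uv\le v\Rightarrow u^+v\le v,\qquad
vu\le v\Rightarrow vu^+\le v.$$
Adding lattice distributivity gives the class studied in [7].

**Proof of Theorem C.** First adjoin a unit to such an algebra $S$. Give $S\times\{0,1\}$ the componentwise join, and define
$$(u,i)(v,j)=(uv+ju+iv,\;ij),\qquad (u,i)^*=(u^+,1).$$
Here $0u=0$ and $1u=u$. This is an idempotent semiring with unit $(0,1)$. Its unfolding laws follow from those of $^+$.

To check induction, suppose $(u,i)(v,j)\le(v,j)$. Then $uv\le v$, so $u^+v\le v$. If $j=1$, then also $u\le v$, whence $u^+=u+u^+u\le v$. In both cases $(u^+,1)(v,j)\le(v,j)$. The other induction law is symmetric.

So $S\times\{0,1\}$ is a Kleene algebra. The map $u\mapsto(u,0)$ is an embedding for $0$, $+$, $\cdot$ and $^+$, where $u^+$ is read as $uu^*$.

Now choose an expression $r$ over $+,\cdot,{}^+$ with language $F\cup O$. It exists by (1): write each $\Gamma^*$ as $1+(\sum\Gamma)^+$ and multiply out. Let
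$$s_n'=q_0a^n+q_0a^ne^+.$$
By Kozen's completeness theorem [8], regular expressions with the same language are equal in every Kleene algebra. In particular, $r=\rho$ and $s_n'=s_n$ hold there.

If $n\in\mathsf{Acc}$, Proposition 4(a) and the embedding show that every valuation in $S$ satisfying $H$ satisfies $s_n'\le r$. The hypotheses $H$ do not mention $1$ or $^*$, and the proof of Lemma 3 uses only the properties of meets. Hence the identity-free inequation
$$\sigma_H(s_n')\le\sigma_H(r)$$
holds in every identity-free Kleene lattice.

If $n\in\mathsf{Rej}$, this inequation fails in the algebra of Proposition 4(c), with $u^+=uu^*$. The theory is r.e., so Lemma 1 completes the proof. ∎

## 6. Commutative action logic without lattice operations

A *commutative action lattice* is a commutative Kleene lattice with an operation $\multimap$ satisfying
$$uv\le w\iff v\le u\multimap w.$$
Every finite commutative Kleene lattice has this operation, namely $u\multimap w=\sum\{v:uv\le w\}$.

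**Proof of Theorem D.** We replace the meets in $\sigma_{H'}$ using negation relative to a fixed term, a device also used in [4, 9]. With a fresh variable $y$, define
$$J(u_1,\dots,u_k)=y\multimap\big((yu_1)^*\cdots(yu_k)^*\big).$$
In every commutative action lattice, $u_j\le J(u_1,\dots,u_k)$ for each $j$.

With $g_1,\dots,g_p$ from Proposition 5, put
$$b=J(g_1,\dots,g_p),\qquad \neg u=u\multimap b.$$
Thus $g\le b$. Define a substitution $\tau$ on $\Sigma\cup\{z_1,z_2,z_3\}$ by recursion on rank:
$$\tau(\ell)=\neg J\big(\neg\ell,\neg\tau(r_1),\dots,\neg\tau(r_k)\big),$$
where $\ell\le r_1,\dots,\ell\le r_k$ are the hypotheses in $H'$ with left side $\ell$ (possibly $k=0$). The inequation
$$\tau(s_n)\le b \tag{4}$$
uses only product, residual and star.

*Validity.* Fix a valuation in a commutative action lattice $K$. Write $u\preceq v$ if $cv\le b$ implies $cu\le b$ for every $c\in K$. This preorder contains $\le$, is compatible with sum and product, and satisfies $\neg\neg u\preceq u$.

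It is also compatible with star. Suppose $u\preceq v$, and let $c=\neg(v^*)$. Since $(cv^*)v\le b$, we have $(cv^*)u\le b$, that is, $uc\le c$. Induction gives $u^*c\le c\le b$. As $c$ is the largest element with $cv^*\le b$, this proves $u^*\preceq v^*$.

The quotient of $K$ by the associated equivalence is therefore a pre-Kleene algebra, ordered by $\preceq$.

Since $\neg$ reverses order and $J$ bounds its arguments,
$$\tau(\ell)\le\neg\neg\ell\preceq\ell,\qquad
\tau(\ell)\le\neg\neg\tau(r_j)\preceq\tau(r_j).$$
The first relation gives $\tau(g)\preceq g\le b$. The second shows that the valuation $\ell\mapsto[\tau(\ell)]$ in the quotient satisfies $H'$.

If $n\in\mathsf{Acc}$, Proposition 5(a) gives $\tau(s_n)\preceq\tau(g)\preceq b$. Taking $c=1$ yields (4).

If $n\notin\mathsf{Rej}$, Proposition 5(b) similarly gives $\tau(q_0a^ne^m)\le b$ for every $m$. This yields (4) when $K$ is $*$-continuous.

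*Refutation.* Let $n\in\mathsf{Rej}$. Take $A$ and the valuation from Proposition 5(c), and work in $B=A[Y]/(Y^2=0)$ with $y=Y$.

Let $\kappa:B\to A$ take the constant coefficient. It is a semiring homomorphism, and $Yu=\kappa(u)Y$. Hence
$$c\le J(u_1,\dots,u_k)
\iff \kappa(c)Y\le1+\sum_j\kappa(u_j)Y
\iff \kappa(c)\le\sum_j\kappa(u_j).$$
Consequently,
$$\kappa(J(u_1,\dots,u_k))=\sum_j\kappa(u_j),\qquad
c\le b\iff\kappa(c)\le g. \tag{5}$$

We show by induction on rank that $\ell\le\tau(\ell)$ in $B$. By $H'$, monotonicity and the induction hypothesis, $\ell\le r_j\le\tau(r_j)$. So every argument $u$ of $J$ in the definition of $\tau(\ell)$ satisfies $\ell u\le b$. By (5), $\ell\cdot J(\cdots)\le b$, which says that $\ell\le\tau(\ell)$.

Thus $s_n\le\tau(s_n)$. But $s_n\not\le b$ by (5), since $\kappa(s_n)=s_n\not\le g$. So (4) fails in the finite algebra $B$.

The inequations (4) therefore have the analogues of properties (a)–(c) of Theorem A. Both lower bounds follow from Lemma 1, as in §4.4. The matching upper bounds hold for the full language by [11]. ∎
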